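\documentclass{lmcs}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\Ev}{\mathsf{Eve}}
\newcommand{\Ad}{\mathsf{Adam}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Attr}{\mathsf{Attr}}
\newcommand{\First}{\mathsf{First}}
\newcommand{\Solve}{\mathsf{Solve}}
\newcommand{\genreach}{\mathsf{GenReach}}
\newcommand{\PSPACE}{\textsc{PSPACE}}
\newcommand{\PTIME}{\textsc{PTIME}}
\newcommand{\NP}{\textsc{NP}}

\begin{document}

\title{Generalised Reachability Games via First Visits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a generalised reachability game, $\Ev$ tries to visit every member of a
family of target sets while $\Ad$ tries to stop her. Deciding the winner is
known to be \PSPACE-complete, already for target sets of size three, and
fixed-parameter tractable in the number of target sets that are not
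singletons.

We give a simpler proof of these results. Both upper bounds come from one
identity, which describes the first target vertex on a winning play. The proof
needs no bound on the length of plays, no alternating machine, no product
arena and no strategy for $\Ad$. The lower bound is the usual encoding of
quantified Boolean formulas.

The same identity shows that size three is the exact threshold: games whose
target sets have at most two vertices can be solved in polynomial time. This
answers a question of Fijalkow and Horn.
\end{abstract}

\maketitle

\section{Introduction}

Games on finite graphs describe a system, played by $\Ev$, that has to meet a
specification whatever its environment, played by $\Ad$, decides to do. If the
specification asks for a visit to one set of vertices, then a single attractor
computation finds the winner. A \emph{generalised reachability} objective asks
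for a visit to each of several sets, in an order that may depend on the moves
of $\Ad$.

Bose, Fijalkow, Hausmann, Horn, Paul, Schewe and Zhanabekova~\cite{BFH26}
classify these games by the size of the target sets. Their main theorem, which
goes back to~\cite{FH10}, says that the problem is \PSPACE-complete, and hard
even for sets of size three on acyclic arenas of pathwidth two. They complement
it with an algorithm that is exponential only in the number of non-singleton
sets. In this work we derive both upper bounds from one question: at which
vertex can a winning play meet a target set for the first time?

\paragraph{Our Contributions.}
The answer to this question is a recursive formula for the winning region
(Lemma~\ref{lem:first}). We use it three times.
\begin{itemize}
\item[--] We reprove the main theorem~\cite[Theorem~3.1]{BFH26} in full
(Theorem~\ref{thm:pspace}). Membership in \PSPACE{} follows by evaluating the
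formula as it stands. The simplification lies in this half: the known hardness
reduction merely draws a formula as a graph, and we keep it.

\item[--] We reprove the fixed-parameter bound~\cite[Theorem~3.5]{BFH26}, with
the same running time (Theorem~\ref{thm:fpt}). The algorithm is the previous
one with some terms of the formula skipped.

\item[--] We show that the problem is in \PTIME{} when all target sets have
size at most two (Theorem~\ref{thm:two}). The complexity of this case was left
open in~\cite{FH10,BFH26,Nei26}. This result is not used in the other two
proofs.
\end{itemize}
Figure~\ref{fig:table} shows the resulting picture.

\begin{figure}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
Targets & $k$ of size $>1$ & All of size $\le 2$ & All of size $3$, or general\\
\hline
Complexity & FPT in $k$ & \PTIME & \PSPACE-complete\\
\hline
Here & Thm~\ref{thm:fpt} (new proof) & Thm~\ref{thm:two} (new result)
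     & Thm~\ref{thm:pspace} (new proof of membership)\\
\hline
\end{tabular}
\caption{Deciding the winner of two-player generalised reachability games.}
\label{fig:table}
\end{figure}

\paragraph*{Related Work.}
Alur and La Torre~\cite{AL04} proved \PSPACE-completeness for the wider class of
LTL games built from eventualities and conjunctions. They translate the
objective into an exponentially large automaton with short simple paths, and
give a space-efficient algorithm for the resulting B\"uchi game.

The simplest earlier proof we know is due to Fijalkow and Horn~\cite{FH10}, and
it is the one used in~\cite{BFH26}. It bounds the number of moves that $\Ev$
needs, simulates the truncated game on an alternating Turing machine, and
invokes $\textsc{APTIME}=\PSPACE$~\cite{CKS81}. The bound on the number of moves
is justified there by attractor strategies. For this one has to say which set
$\Ev$ attracts to, as heading straight for a target set can lose the game
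(Example~\ref{ex:small}). Lemma~\ref{lem:first} names that set, after which all
three steps can be dropped.

The fixed-parameter bound first appeared in~\cite{BHP25}. Its proof there and
in~\cite{BFH26} builds a product arena, computes a sequence of attractors in
it, and assembles a strategy for $\Ad$ in stages. We retain the idea of sorting
the singleton targets by their attractors, which originates in~\cite{FH10}.

Lemma~\ref{lem:first} is elementary, and our contribution is the use we make of
it. For two sets the formula is folklore, and is set as an exercise
in~\cite{Bor}. The general formula can be read as solving the product game
of~\cite{FH10} one layer at a time, and recursion on the set of colours is
familiar from McNaughton~\cite{McN93} and Zielonka~\cite{Zie98}.

For sets of size two, Fijalkow and Horn~\cite{FH10} solved the case in which
$\Ev$ owns every vertex, by a reduction to 2-SAT. For two players they proposed
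to bound the memory of $\Ad$ by four states, a bound that Neider~\cite{Nei26}
has recently refuted. Our algorithm is modelled instead on resolution for
binary clauses~\cite{Kro67}.

\section{Preliminaries}

An \emph{arena} $\Aa$ is a finite directed graph $(V,E)$ in which each vertex
has a successor and is owned by $\Ev$ or by $\Ad$. A \emph{play} is an infinite
path, in which the owner of the current vertex picks the next one. A
\emph{strategy} for $\Ev$ selects a successor for every finite path that ends in
one of her vertices. A \emph{sink} is a vertex whose only successor is itself.
As in~\cite{BFH26}, the loops at sinks are disregarded when we call an arena
acyclic.

A strategy \emph{forces a visit} to $X\subseteq V$ from $v$ if every play from
$v$ that follows it contains a vertex of $X$. It \emph{wins} a family $\F$ of
\emph{target sets} from $v$ if it forces a visit to each $F\in\F$ from $v$. We
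write $W(\F)$ for the set of vertices from which $\Ev$ has a strategy that wins
$\F$. In particular, $W(\emptyset)=V$. We study the following problem.

\begin{center}
\fbox{\parbox{0.9\linewidth}{$\boldsymbol{\genreach}$: Given an arena $\Aa$, a
start vertex $s$ and a family $\F$ of target sets, decide whether
$s\in W(\F)$.}}
\end{center}

\paragraph{Attractors}
The \emph{attractor} $\Attr(X)=W(\{X\})$ consists of the vertices from which
$\Ev$ can force a visit to $X$. It is computable in time $O(|E|)$ by backward
search~\cite{Fij25}. We abbreviate $\Attr(\{t\})$ to $\Attr(t)$. Since
$X\subseteq\Attr(X)$, and since $\Ev$ can play one strategy after another,
\begin{equation}\label{eq:attr}
X\subseteq\Attr(Y)\quad\Longleftrightarrow\quad\Attr(X)\subseteq\Attr(Y).
\end{equation}

\section{Solving Generalised Reachability Games}

We begin with the formula for the winning region. We then apply it to arbitrary
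target sets and to two classes of small target sets.

\subsection{First Visits}

For a non-empty family $\Hh$ of target sets, put
\[
\First(\Hh)=\bigcup_{F\in\Hh}\bigl(F\cap W(\Hh\setminus\{F\})\bigr).
\]

\begin{lem}\label{lem:first}
Every strategy that wins $\Hh$ from a vertex $v$ forces a visit to
$\First(\Hh)$ from $v$. Moreover,
\[
W(\Hh)=\Attr(\First(\Hh)).
\]
\end{lem}

\begin{proof}
Let $\sigma$ win $\Hh$ from $v$. On a play from $v$ that follows $\sigma$, let
$u$ be the first vertex that lies in some $F\in\Hh$. No set of $\Hh$ was visited
before $u$. Hence, by continuing as $\sigma$ does after this history, $\Ev$ wins
$\Hh$ from $u$, and in particular she wins $\Hh\setminus\{F\}$. So
$u\in\First(\Hh)$, which proves the first claim and the inclusion $\subseteq$.

For $\supseteq$, $\Ev$ forces a visit to some $u\in F\cap W(\Hh\setminus\{F\})$
and then switches to a strategy that wins $\Hh\setminus\{F\}$ from $u$.
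\end{proof}

\subsection{Generalised Reachability with Arbitrary Target Sets}

We can now prove the main theorem.

\begin{thm}\label{thm:pspace}
$\genreach$ is \PSPACE-complete. It remains \PSPACE-hard if every target set has
exactly three vertices and the arena is acyclic and of pathwidth $2$.
\end{thm}

\begin{proof}
For hardness we use the reduction of~\cite{FH10}. It is \PSPACE-hard to decide
the truth of a formula $Q_1x_1\cdots Q_rx_r\,\psi$ in which $\psi$ is a
conjunction of clauses with three distinct literals each~\cite{Sto76}. (A shorter
clause $c$ is padded to $(c\vee z)\wedge(c\vee\neg z)$ with a fresh variable
$z$.) Take the chain of diamonds
\[
v_i\to x_i\to v_{i+1},\qquad v_i\to\neg x_i\to v_{i+1}\qquad(1\le i\le r),
\]
with start vertex $v_1$ and sink $v_{r+1}$. Give $v_i$ to $\Ad$ if
$Q_i=\forall$, and all other vertices to $\Ev$. The target sets are the clauses
of $\psi$. The players thus assign the variables in the order of
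quantification, and a play visits all target sets exactly when its assignment
satisfies $\psi$. So $\Ev$ wins if and only if the formula is true. The arena is
acyclic, and the bags $\{v_i,x_i,v_{i+1}\}$, $\{v_i,\neg x_i,v_{i+1}\}$ for
$i=1,\dots,r$ form a path decomposition of width $2$.

For membership, Lemma~\ref{lem:first} says that the following procedure returns
$W(\Hh)$.
\begin{quote}
$\Solve(\Hh)$: if $\Hh=\emptyset$, return $V$. Otherwise set $X:=\emptyset$;\\
for each $F\in\Hh$, add $F\cap\Solve(\Hh\setminus\{F\})$ to $X$;\\
return $\Attr(X)$.
\end{quote}
The recursion of $\Solve(\F)$ has depth $|\F|$, and each pending call stores
only $\Hh$, $F$ and $X$. It therefore runs in polynomial space.
\end{proof}

\begin{exa}\label{ex:small}
Let $\Ev$ own all vertices of the arena with edges $s\to a\to c$,
$s\to d\to b$, $s\to b$ and $s\to c$, where $b$ and $c$ are sinks. Let
$C=\{a,b\}$ and $D=\{c,d\}$. Then $\Attr(C)=\{s,a,b,d\}$ and
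$\Attr(D)=\{s,a,c,d\}$. The move $s\to b$ reaches $C$ at once, but loses. The
set to head for is $\First(\{C,D\})=\{a,d\}$, and the winning region is its
attractor $\{s,a,d\}$.
\end{exa}

\subsection{Generalised Reachability with Small Target Sets}

\subsubsection{Mostly Singleton Target Sets}

Among the singleton sets, $\Solve$ has to try only one with a smallest
attractor. In the running time below, a subset of a $k$-element set fits into a
machine word, as is needed to address a table with $2^k$ entries.

\begin{thm}\label{thm:fpt}
For games with $m$ edges, $n$ singleton target sets and $k$ other target sets,
$\genreach$ can be solved in time $O(m(n+1)2^k)$.
\end{thm}

\begin{proof}
Number the singletons $\{t_1\},\dots,\{t_n\}$ so that
$|\Attr(t_1)|\le\dots\le|\Attr(t_n)|$. Let the loop in $\Solve(\Hh)$ skip every
singleton of $\Hh$ except the one of least index, say $\{t_j\}$.

We check that this does not change $\Attr(X)$. A play that starts in $F$ has
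visited $F$, so
\begin{equation}\label{eq:inside}
F\cap W(\Hh\setminus\{F\})=F\cap W(\Hh)\qquad\text{for all }F\in\Hh.
\end{equation}
Suppose that a skipped singleton $\{t_i\}$, with $i>j$, would have added its
vertex to $X$. Then $t_i\in W(\Hh)\subseteq\Attr(t_j)$. By~\eqref{eq:attr} and
the numbering, $\Attr(t_i)=\Attr(t_j)$. As $W(\Hh)$ is an attractor that
contains $t_i$, we get $t_j\in\Attr(t_i)\subseteq W(\Hh)$. So $t_j$ is added to
$X$, and $t_i\in\Attr(t_j)\subseteq\Attr(X)$ anyway.

The only families that now occur are $\Ll\cup\{\{t_j\},\dots,\{t_n\}\}$, where
$\Ll$ consists of non-singleton target sets and $1\le j\le n+1$. We tabulate the
winning regions of these $(n+1)2^k$ families, smaller families first.
By~\eqref{eq:inside}, to decide whether $\Ll$ contributes a vertex $v$ to $X$,
it suffices to look up one set $F\in\Ll$ that contains $v$. With bit masks this
takes constant time per vertex, so each entry costs $O(m)$. The initial
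numbering costs $O(nm)$ and the masks cost $O(km)$.
\end{proof}

The cases $k=0$ and $k=1$, which are treated separately in~\cite{BFH26}, need no
further argument.

\subsubsection{Target Sets of Size Two}

We finally show that Theorem~\ref{thm:pspace} does not extend to smaller target
sets unless $\PTIME=\PSPACE$. To this end, we apply Lemma~\ref{lem:first} to two
sets at a time.

Say that $C,D\subseteq V$ \emph{clash} if neither of $\Attr(C)$ and $\Attr(D)$
contains the other. Their \emph{resolvent} is then
\[
C*D=\First(\{C,D\})=\bigl(C\cap\Attr(D)\bigr)\cup\bigl(D\cap\Attr(C)\bigr).
\]
It is contained in $C\cup D$. It is also contained in $\Attr(C)\cap\Attr(D)$,
and by~\eqref{eq:attr} so is its attractor. A family is \emph{saturated} if it
contains the resolvent of any two of its members that clash.

\begin{lem}\label{lem:sat}
If $\F$ is saturated, then $W(\F)=\bigcap_{F\in\F}\Attr(F)$.
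\end{lem}

\begin{proof}
The inclusion $\subseteq$ holds for every family. We prove $\supseteq$ by
induction on $|\F|$. For $\F=\emptyset$ both sides are $V$. Otherwise, choose
$C\in\F$ with $|\Attr(C)|$ minimal. No $D\in\F$ clashes with $C$, because
$C*D\in\F$ would have a strictly smaller attractor than $C$. By minimality,
$\Attr(C)\subseteq\Attr(D)$ for all $D\in\F$.

From any vertex of $\Attr(C)$, $\Ev$ forces a visit to some $u\in C$. It remains
for her to win $\F_u=\{D\in\F\mid u\notin D\}$ from $u$. This family is smaller
than $\F$. It is saturated, since the resolvent of two sets that avoid $u$ also
avoids $u$. Finally, $u\in\Attr(C)\subseteq\Attr(D)$ for all $D\in\F_u$. So
$u\in W(\F_u)$ by the induction hypothesis.
\end{proof}

\begin{thm}\label{thm:two}
$\genreach$ is in \PTIME{} if every target set has at most two vertices.
\end{thm}

\begin{proof}
As long as two members $C,D$ of $\F$ clash and $C*D\notin\F$, add $C*D$ to $\F$.
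This does not change $W(\F)$: a strategy that wins $\F$ wins $\{C,D\}$, and by
Lemma~\ref{lem:first} it already forces a visit to $C*D$.

If $C$ and $D$ clash, then by~\eqref{eq:attr} some vertex of $C$ lies outside
$\Attr(D)$ and some vertex of $D$ lies outside $\Attr(C)$. Hence
\[
|C*D|\le(|C|-1)+(|D|-1)\le 2.
\]
There are $O(|V|^2)$ sets of at most two vertices, counting the empty set. The
process therefore stops after polynomial time with a saturated family. By
Lemma~\ref{lem:sat}, $\Ev$ wins from $s$ if and only if $s$ lies in the
attractor of each of its members.
\end{proof}

\section{Discussion}

We have obtained the upper bounds for generalised reachability games from the
single identity $W(\Hh)=\Attr(\First(\Hh))$. Evaluating it recursively takes
polynomial space, and skipping redundant singletons gives fixed-parameter
tractability. Applied to pairs of sets, it becomes a resolution rule. The
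threshold between sizes two and three then has the same cause as in
propositional logic: resolvents of sets of size at most two are again of size at
most two, while larger sets can grow.

Theorem~\ref{thm:two} also settles a second case left open in~\cite{BFH26}. In
the problem $\mathsf{MaxGenReachPromise}$, $\Ev$ has to name a given number of
target sets in advance and then visit them all. For target sets of size two this
is \NP-hard~\cite[Theorem~5.1]{BFH26}. It is in \NP, and hence \NP-complete,
since one can guess the named sets and apply Theorem~\ref{thm:two}.

We have not addressed the memory requirements of the players, nor the variant in
which $\Ev$ maximises the number of visited sets without naming them. In
particular, it remains to determine how much memory $\Ad$ needs for target sets
of size two, where Neider~\cite{Nei26} gives a lower bound of six states.

\end{document}
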